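# Finite Time Blowup and Critical Damping for an Euler-Chemotaxis System in 2D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2D Euler-chemotaxis system in which the signal is produced at the rate $nc$. Cobb recently proved its global well-posedness under a cubic damping. We show that the damping cannot be removed, and that its critical exponent is $2$.

Solutions are global if the damping is at least $n^2\log^\beta n$ with $\beta>1$. If it behaves like $\mu n^2/\log n$ with $0\le\mu<3/4$, and in particular for every subquadratic power, an open set of data leads to finite time blowup. No symmetry is assumed and the mass may be arbitrarily small. The singularity is not a chemotactic collapse: no Dirac mass forms, and $(T-t)\|n(t)\|_{L^\infty}$ converges to $2/(1+\sqrt{1-4\mu/3})$. The vorticity blows up at the same time.

**Key words:** Chemotaxis, Euler Equations, Blowup, Logistic Damping, Modulation

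**2020 Mathematics Subject Classification:** 35B44 (main), 35K58, 35Q31, 35Q92

## 1. Introduction

This article is concerned with the formation of singularities in the following system, set on $\mathbb R^2$:

$$
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla\pi=\nu\Delta u+ng\\
\partial_tn-\Delta n+u\cdot\nabla n+\operatorname{div}(n\nabla c)=f(n)\\
\partial_tc-\Delta c+u\cdot\nabla c=nc\\
\operatorname{div}u=0.
\end{cases}\tag{1}
$$

Here $n\ge0$ is a density of micro-swimmers, $c\ge0$ is the concentration of a signal which they follow and amplify, and $u$ is the velocity of the surrounding fluid. The gravity vector $g$ is constant. Our main interest is the Euler case $\nu=0$, but every viscosity $\nu\ge0$ is allowed. The reproduction law always satisfies

$$
f\in C^1([0,\infty[),\qquad f(0)=0,\qquad f(n)\le Cn.\tag{2}
$$

For $\nu=0$ and $f(n)=n-n^3$, this is the production case of the system of Cobb [3], who obtains unique global solutions in critical spaces. We ask whether the cubic term is only a help for the estimates, or whether it prevents an actual singularity.

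We first review the literature, then explain the mechanism we use, state our results and outline their proof.

**AI Statement.** This article, including its proofs, was produced by an AI system.

### 1.1 Context on Chemotactic Blowup

#### 1.1.1 Keller-Segel Equations

In the Keller-Segel equations, the signal is produced at the rate $n$ instead of $nc$. They have the stationary solutions

$$
Q_\lambda=\frac{8\lambda^2}{(\lambda^2+|x|^2)^2},\qquad V_\lambda=-2\log(\lambda^2+|x|^2),\qquad\int Q_\lambda=8\pi.\tag{3}
$$

The known planar singularities come from the concentration of these bubbles. They create a Dirac mass, which is called chemotactic collapse [8, 16]. They are also of type II, meaning that $(T-t)\|n\|_{L^\infty}$ is unbounded.

Stability of this blowup was proved in the radial class by Raphaël and Schweyer [20] for the parabolic/elliptic system, and by Schweyer [21] for the parabolic/parabolic one. Non-radial results for the parabolic/elliptic system are due to Collot, Ghoul, Masmoudi and Nguyen [4], and to Buseghin, Dávila, del Pino and Musso [2]. These are the works closest to ours.

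#### 1.1.2 Damping and Signal Kinetics

For Keller-Segel in planar domains, a quadratic damping prevents blowup [18], and so do some slightly weaker ones [25]. Blowup despite damping is known for parabolic/elliptic models in higher dimension [7, 14, 24].

When the signal is consumed at the rate $nc$, the fluid-free problem has global solutions in bounded domains of any dimension [22]. The production law $+nc$ goes back to Othmer and Stevens [19]. Levine and Sleeman [12] found explicit singular solutions for it in 1D, with a non-diffusing signal and a logarithmic sensitivity.

#### 1.1.3 Fluid Couplings

A fluid may remove singularities: Hu, Kiselev and Yao [10] show that buoyancy does so under Darcy's law. Mass thresholds for planar Keller-Segel-Navier-Stokes systems are studied in [6, 23]. In 3D, Li and Zhou [13] construct a blowup for the parabolic/elliptic system coupled to Navier-Stokes. For Euler couplings, we refer to the global existence results of [3, 9]. We know of no earlier blowup result for (1), even with $u=0$ and $f=0$.

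### 1.2 Scaling Considerations

This paragraph is heuristic. Suppose that $c$ has a peak of height $\chi\gg1$. Near this peak, $(\chi n,c)$ almost solves the Keller-Segel equations, so the critical mass for $n$ is $8\pi/\chi$. Concentration raises $\chi$, and therefore lowers the critical mass. This feedback drives our singularity.

Suppose that $\chi n$ is close to $Q_\ell$ with $\ell^2=b\,(T-t)$, and has mass $8\pi+e$ within distance $\sqrt{T-t}$ of the peak. Set $s=|\log(T-t)|$. Then $\chi\approx2s$, and a second moment computation gives $e\approx2\pi b\log(1/b)$.

Three effects change $e$: the growth of $\chi$, the mass left behind by the bubble, and a damping $\mu n^2/\log n$. In this order, they give

$$
\frac{de}{ds}\approx\frac{16\pi}{\chi}-2\pi b-\frac{128\pi\mu}{3\chi^2b}=\frac{2\pi}{\chi}\,\Theta(\chi b),\qquad\Theta(Z):=8-Z-\frac{64\mu}{3Z}.\tag{4}
$$

For $\mu<3/4$, the function $\Theta$ has an attracting zero $Z_+=4(1+\sqrt{1-4\mu/3})$. The maximum of $n$ should then be $8/(\chi\ell^2)\approx8/(Z_+(T-t))$.

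### 1.3 Main Results

Let $\mathcal X$ be the set of $(n,c,u)\in(L^1\cap H^2)\times H^3\times H^3$ with $n,c\ge0$ and $\operatorname{div}u=0$. Each datum in $\mathcal X$ has a unique maximal solution (Proposition 13), whose lifespan we call $T$.

**Theorem 1.** *Assume (2) and*

$$
-\frac{f(n)\log n}{n^2}\longrightarrow\mu\in\Big[0,\frac34\Big[\quad\text{as }n\to\infty,\qquad\text{and set}\quad A=\frac{2}{1+\sqrt{1-4\mu/3}}.\tag{5}
$$

*For $N>1$, let $\ell_0=e^{-N/4}$ and*

$$
n^N=\Big(\frac1N+\frac{\log N}{N^2}\Big)Q_{\ell_0},\qquad c^N=V_{\ell_0}-V_1.\tag{6}
$$

*Let $K>0$ be arbitrary and $N\ge N_0(K,f,g)$. For every datum in $\mathcal X$ such that*

$$
\|n_0-n^N\|_{L^2}+\|c_0-c^N\|_{W^{1,4}}+\|u_0\|_{H^1}\le K,
$$

*the following points hold.*

*(i) The lifespan is finite, with $T\le Ne^{-N/2}$.*

*(ii) As $t\to T$, we have $\|c(t)\|_{L^\infty}\sim2|\log(T-t)|$. There are points $\xi(t)$, converging as $t\to T$, such that*

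$$
\sup_x\left|(T-t)\,n(t,x)-A\Big(1+\frac{A\,|\log(T-t)|\,|x-\xi(t)|^2}{4(T-t)}\Big)^{-2}\right|\longrightarrow0.
$$

*(iii) No Dirac mass forms: for small $r$, uniformly in $t<T$ and $x$,*

$$
\int_{B(x,r)}n(t)\le C|\log r|^{-1/4}.
$$

*(iv) If $g\ne0$, every Hölder norm of $u(t)$ is unbounded on $[0,T[$, and so is $\|\operatorname{curl}u(t)\|_{L^\infty}$.*

**Theorem 2.** *Assume (2) and, for some $\beta>1$,*

$$
f(n)\le Cn-C^{-1}n^2\log^\beta(2+n).\tag{7}
$$

*Then every datum in $\mathcal X$ has a global solution.*

**Remark 3.** For $f(n)=n-n^\alpha$, blowup occurs when $1<\alpha<2$, while all solutions are global when $\alpha>2$. Theorem 1 also covers $f=0$.

**Remark 4.** Since $\|n^N\|_{L^1}\to0$, there is no critical mass. Together with the type I rate in (ii) and with (iii), this separates the singularity from those of the planar Keller-Segel equations.

**Remark 5.** A logarithmic window remains between (5) and (7). It contains the Verhulst law $n-n^2$, which we do not settle. The value $3/4$ is the limit of the mechanism (4), because $\Theta<0$ for $\mu>3/4$. We do not claim global existence for such $\mu$.

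### 1.4 Sketch of Proof

We follow the solution over successive time intervals, each about half as long as the previous one. On each of them, we freeze $\chi$ and write the solution as a modulated bubble plus a remainder. Two test functions give the laws of $e$ and $\ell$. The remainder is controlled by a localized version of the linearized Keller-Segel free energy.

Several ideas are borrowed. The linearized free energy, its coercivity and the role of the test functions $1$ and $|x|^2$ come from [20, 21]. The outer operator is a six-dimensional radial Laplacian, a fact used in [2, 5]. The subcriticality of gravity is used in [3, 13], and Section 2 adapts the vorticity bootstrap of [3].

In contrast with [4, 20, 21], we need no corrected profile and no spectral expansion. A remainder bound that gains only a fractional power of $\log(1/b)$ over $e$ is enough. The derivatives of the modulation parameters are then too large to be treated as errors, but the parameters themselves vary little, so we integrate by parts in time.

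**Summary of the Article.** Section 2 proves a continuation criterion and Theorem 2. Section 3 defines the regime of concentration, and Section 4 shows that it reproduces itself. Section 5 proves Theorem 1. The appendix contains the local theory and the functional inequalities.

**Notation and Conventions.** We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm, $L^q_t(L^p)=L^q([0,t[;L^p)$, $r=|x|$ and $\omega=\operatorname{curl}u$. In Sections 3 and 4, implicit constants depend only on $f$ and $g$, and $o(1)$ tends to zero with $b$, uniformly in time and in the solution.

## 2. Continuation Criterion and Global Solutions

**Proposition 6.** *Assume (2). If $T<\infty$, then $c\notin L^\infty_T(L^\infty)$ or $n\notin L^2_T(L^2)$.*

*Proof.* Suppose that both bounds hold. Constants may depend on them, on $T$ and on the data. The mass balance and (2) give $f(n)\in L^1_T(L^1)$. Energy estimates give $u,c\in L^\infty_T(L^2)$.

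**STEP 1: Velocity bound.** Set $U(t)=\|u\|_{L^4_t(L^4)}$. We have $(\partial_t-\Delta)c=nc-\operatorname{div}(uc)$. The energy estimate for the first source and maximal regularity (Proposition 14) for the second give

$$
\|\nabla c\|_{L^4_t(L^4)}\lesssim1+U(t).
$$

The operator $\nabla e^{t\Delta}$ maps $L^1$ to $L^{4/3}$ with norm $Ct^{-3/4}$. Using maximal regularity again,

$$
\|\nabla n\|_{L^1_t(L^{4/3})}\lesssim1+\|n(u+\nabla c)\|_{L^{4/3}_t(L^{4/3})}\lesssim1+U(t).
$$

The vorticity solves $(\partial_t+u\cdot\nabla-\nu\Delta)\omega=\operatorname{curl}(ng)$. Split it into the part $\omega^0$ due to the datum and the part $\omega^1$ due to the force. Treating the low frequencies of $u$ by the energy, we get

$$
\|u(t)\|_4\lesssim\|u\|_2+\|\omega^0\|_2+\|\omega^1\|_{4/3}\lesssim1+U(t).
$$

By Grönwall's lemma, $u\in L^\infty_T(L^4)$ and $\nabla c\in L^4_T(L^4)$.

**STEP 2: Density bound.** We have $|\int n\nabla n\cdot\nabla c|\lesssim\|n\|_2^{1/2}\|\nabla n\|_2^{3/2}\|\nabla c\|_4$. The energy estimate thus gives $n\in L^\infty_T(L^2)\cap L^2_T(H^1)$, and then $u\in L^\infty_T(H^1)$. Moreover,

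$$
\|\nabla c(t)\|_4\lesssim1+\int_0^t(t-s)^{-3/4}\big(1+\|\nabla c(s)\|_4\big)\,ds,
$$

so $\nabla c\in L^\infty_T(L^4)$. By Proposition 15, $n$ is bounded.

**STEP 3: Higher regularity.** Maximal regularity places $\nabla c$, $\nabla^2c$, $\nabla n$ and $\nabla^2n$, in this order, in $L^p_{t,x}$ away from $t=0$, for all $2\le p<\infty$. Hence $\nabla n\in L^1_T(L^\infty)$, and $\omega$ is bounded.

The source of the heat equation for $c$ now lies in $L^2_T(H^1)$, so $c\in L^2_T(H^3)$. The same then holds for the source of $n$, so $n\in L^\infty_T(H^2)\cap L^2_T(H^3)$. The Beale-Kato-Majda estimate [1, 15] gives $u\in L^\infty_T(H^3)$, and finally $c\in L^\infty_T(H^3)$. This contradicts Proposition 13. ∎

*Proof of Theorem 2.* Suppose that $T<\infty$, and set $W^2=\int n^2\log^\beta(2+n)$. The mass balance and (7) give $W\in L^2(0,T)$, so $n\in L^2_T(L^2)$.

Write Duhamel's formula for $c$ with the propagator of $\partial_t+u\cdot\nabla-\Delta$, and split $n(s)$ at the height $(t-s)^{-1/2}$. Nash's estimate (Proposition 14) gives

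$$
\|c(t)\|_\infty\le\|c(t_0)\|_\infty+C\sup_{[t_0,t]}\|c\|_\infty\int_{t_0}^t\Big(1+\frac{W(s)}{\log^{\beta/2}(2+(t-s)^{-1/2})}\Big)\frac{ds}{\sqrt{t-s}}.
$$

Since $\beta>1$, the Cauchy-Schwarz inequality shows that the integral is uniformly small for $t_0$ near $T$. So $c$ is bounded, which contradicts Proposition 6. ∎

## 3. The Trapped Regime

From now on, we assume (5).

### 3.1 Functional Setting

For $\lambda>0$, write $\sigma=\lambda^2+r^2$, $Q=Q_\lambda$ and $V=V_\lambda$. Then

$$
\nabla V=-4x/\sigma,\qquad-\Delta V=Q,\qquad\nabla Q=Q\nabla V,\qquad\sigma^2Q=8\lambda^2.
$$

We consider perturbations $\eta$ of $Q$ and $\zeta$ of $V$, subject to

$$
\int\sigma^{-3}Y_i\,\zeta=0\quad(0\le i\le3),\qquad Y_0=1,\quad Y_1=\frac{\lambda^2-r^2}{\sigma},\quad(Y_2,Y_3)=\frac{2\lambda x}{\sigma}.\tag{8}
$$

For small $b>0$ and for $\tau>0$, set

$$
L=\log\frac1b,\qquad\delta=bL^{3/4},\qquad\rho_\tau=\Big(1+\frac{r^2}{8\tau}\Big)^{-2},\qquad\psi_\tau=\Big(1+\frac{r^2}{4\tau}\Big)e^{-r^2/4\tau}.
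$$

We abbreviate $\rho=\rho_\tau$. A norm without a subscript is the weighted one, $\|v\|^2=\int\rho|v|^2$. The energy and the dissipation are measured by

$$
\begin{aligned}
E&=\|\sigma\eta\|^2+8b\tau\|\nabla\zeta\|^2,\qquad\mathcal E=E-16b\tau\int\rho\,\eta\zeta,\\
D^2&=E+\|\sigma\nabla\eta\|^2+\|\sigma^{1/2}\eta\|^2+\lambda^2\|\nabla^2\zeta\|^2+\lambda^3\|\sigma^{-3/4}\nabla\zeta\|^2.
\end{aligned}\tag{9}
$$

The derivative of $\mathcal E$ will involve the quadratic expression

$$
q=\sigma^2|\nabla\eta|^2+8\lambda^2|\nabla^2\zeta|^2+8\lambda^2\big[2\eta\Delta\zeta+2\eta\nabla V\cdot\nabla\zeta-2\nabla\eta\cdot\nabla\zeta+Q|\nabla\zeta|^2\big].\tag{10}
$$

The next statement is proved in Appendix A.3.

**Proposition 7.** *There is an absolute $\kappa>0$ such that, if $\frac12\le\tau\le1$, $\lambda\le\kappa$, $|b\tau/\lambda^2-1|\le\kappa$ and (8) holds, then*

$$
\mathcal E\ge\kappa E,\qquad\int\rho q+\frac{E}{12}\ge\kappa D^2,\qquad\lambda^2\|\sigma^{-1}\zeta\|\lesssim\min\big(E^{1/2},\lambda^{1/2}D\big).\tag{11}
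$$

### 3.2 The Inductive Statement

**Definition 8.** Let $(n,c,u)\in\mathcal X$, $x_0\in\mathbb R^2$ and $R>0$. Set $\chi=c(x_0)$ and

$$
\tilde n(x)=\chi R^2n(x_0+Rx),\qquad\tilde c(x)=c(x_0+Rx),\qquad\tilde u(x)=Ru(x_0+Rx).\tag{12}
$$

The triple is *trapped with parameters* $(x_0,R,b)$ if $\tilde n=Q_\lambda+\eta$ and $\tilde c=V_\lambda+\gamma+\zeta$ for some $\lambda>0$ and $\gamma\in\mathbb R$, where (8) holds and, with $\tau=1$:

- **(T1)** $\int\tilde n\psi_1=8\pi+2\pi bL$ and $|\lambda^2/b-1|<L^{-1/4}$;
- **(T2)** $\mathcal E<\delta^2$ and $\|\nabla\zeta\|_4<b^{1/8}$;
- **(T3)** $\|c\|_\infty<2\chi$, $\;|\chi+4\log(\lambda R)|<\chi^{9/10}$ and $\|u\|_{H^1}<R^{-1/4}$.

**Proposition 9.** *Suppose that a solution is trapped at time $t_0$ with parameters $(x_0,R,b)$, where $b$ is small enough and $3\le\chi b\le9$. Then it exists beyond $t_1=t_0+R^2/2$, and the following points hold.*

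*(i) It is trapped at time $t_1$ with parameters $(x_1,R_1,b_1)$. With $\chi_1=c(t_1,x_1)$,*

$$
R_1^2/R^2=\tfrac12+o(1),\qquad b_1/b=1+o(1),\qquad\chi_1=\chi+2\log2+o(1).\tag{13}
$$

*(ii) For $t=t_0+(1-\tau)R^2\in[t_0,t_1]$, there are $\xi=x_0+o(R)$, equal to $x_1$ at $t_1$, and $\ell^2=(1+o(1))b\tau R^2$ such that*

$$
\begin{gathered}
\|\chi\ell^2n(t,\xi+\ell\,\cdot)-Q_1\|_2=o(1),\qquad\|u\|_4+\|\nabla c\|_4\lesssim\ell^{-1/2},\\
\chi-1\le\|c(t)\|_\infty\le\|c(t_0)\|_\infty+2\log2+o(1).
\end{gathered}\tag{14}
$$

*(iii) Let $T'=t_0+(1+s)R^2$ with $|s|\le\frac14$. With $\chi_0=\chi$, set $e_i=\chi_i\int n(t_i,x_i+x)\psi_{T'-t_i}(x)\,dx-8\pi$. Then*

$$
e_0=2\pi bL+O(\delta),\qquad e_1-e_0=\frac{2\pi\log2}{\chi}\big(\Theta(\chi b)+O(|s|)+o(1)\big).\tag{15}
$$

## 4. Estimates in the Trapped Regime

This section proves Proposition 9.

### 4.1 Rescaled Equations and Basic Estimates

We rescale the solution by (12), with original time $t_0+R^2t$, and drop the tildes. Thus $0\le t\le\frac12$, and we set $\tau=1-t$. The equations become

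$$
\begin{aligned}
\partial_tn-\Delta n+\operatorname{div}\big(n(u+\nabla c)\big)&=h:=\chi R^4f\big(n/(\chi R^2)\big),\\
\partial_tc-\Delta c+u\cdot\nabla c&=n+k,\qquad k:=(c/\chi-1)\,n.
\end{aligned}\tag{16}
$$

By (T3), $\log(1/R)=(\frac14+o(1))\chi$, so $R$ is smaller than every power of $b$. We use (2) and (5), distinguishing whether $n/(\chi R^2)$ is below or above $1/R$, and get

$$
|h|\lesssim Rn+b^2n^2,\qquad h=-(2\mu+o(1))\chi^{-2}n^2\quad\text{where }1\le n\le b^{-2}.\tag{17}
$$

Proposition 16 provides $C^1$ parameters $\lambda(t)$, $a(t)$, $\gamma(t)$, with $a(0)=0$, such that (8) holds for

$$
n(t,a+x)=Q_\lambda+\eta,\qquad c(t,a+x)=V_\lambda+\gamma+\zeta.
$$

All functions are now read in this moving frame. The remainder solves

$$
\partial_t\eta=\operatorname{div}(J+X)-\Delta M+h,\qquad\partial_t\zeta=B+M-\dot\gamma+S.\tag{18}
$$

The linear terms and the errors are

$$
\begin{aligned}
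J&=\nabla\eta-\eta\nabla V-Q\nabla\zeta,& B&=\Delta\zeta+\eta,\\
X&=\eta(\dot a-\nabla\zeta)-nu,& S&=\dot a\cdot\nabla\zeta+k-u\cdot\nabla c.
\end{aligned}
$$

The modulation term is

$$
M=\frac{4\lambda\dot\lambda}{\sigma}+\dot a\cdot\nabla V,\qquad-\Delta M=Q\Big(M-\frac{2\dot\lambda}{\lambda}\Big).\tag{19}
$$

Set $p=\lambda|\dot\lambda|+\lambda|\dot a|+\lambda^2|\dot\gamma|$, so that $|M|\lesssim p\lambda^{-1}\sigma^{-1/2}$.

We work on the largest subinterval of $[0,\frac12]$, starting at $0$, on which the solution and its decomposition exist and satisfy

$$
\begin{gathered}
\Big|\frac{\lambda^2}{b\tau}-1\Big|\le L^{-1/5},\qquad\mathcal E\le2\delta^2,\qquad\int_0^tD^2\le\frac{2\delta^2}{\kappa},\\
\|\nabla\zeta\|_4\le2b^{1/8},\qquad\|(\gamma+\zeta)(t)-(\gamma+\zeta)(0)\|_\infty\le1,\qquad\|u\|_4\le b^{10}.
\end{gathered}\tag{20}
$$

These inequalities are strict at $t=0$, and we will improve each of them. They give $\lambda^2\approx b$ and, by (11), $E\lesssim\delta^2$.

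We will often use that $\|\sigma^{-1/2}\|\approx\sqrt L$, that $\|\sigma^{-\alpha}\|\approx\lambda^{1-2\alpha}$ for $\alpha>\frac12$, and that $|\nabla\rho|\lesssim\rho\min(1,r)$. Also $\sqrt\rho\,\sigma\gtrsim\lambda^2$ and $\rho(\sigma+\sigma^2)\gtrsim\lambda^2$. Consequently,

$$
\begin{gathered}
\|\sigma J\|+\lambda\|B\|+\lambda\|\eta\|_2+\lambda^2\|\nabla\eta\|_2+\lambda^{3/2}\|\eta\|_4\lesssim D,\\
\int\rho|\eta|+\lambda\|\eta\|_2+\|\nabla\zeta\|\lesssim\delta/\lambda=o(1).
\end{gathered}\tag{21}
$$

Finally, if $G$ is odd and $|G(x)|\le G_*(r)$, the Poincaré inequality on circles gives

$$
\Big|\int G\zeta\Big|\lesssim\int rG_*|\nabla\zeta|.\tag{22}
$$

**Proposition 10.** *Under (20), we have*

$$
\begin{gathered}
p\lesssim D+\delta,\qquad\|\sigma X\|\lesssim b^{1/8}(D+\delta),\qquad\lambda\|S\|+\|\sigma h\|=o(1)(D+\delta),\\
\int\rho|h|\lesssim b,\qquad\|k\|_4\lesssim\lambda^{-3/2}(D+\delta).
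\end{gathered}
$$

*Proof.* **STEP 1: Production term.** By (T3) and (20), $0\le c\le2\chi+C$. Morrey's inequality and (8) give $|\zeta|\lesssim\sigma^{1/4}\|\nabla\zeta\|_4$, so $|c-\chi|\lesssim(\sigma/\lambda^2)^{1/4}$. Hence

$$
|k|\lesssim n\min\big(1,\,b(\sigma/\lambda^2)^{1/4}\big).
$$

It follows that $\lambda\|k\|\lesssim b+bD$ and $\|k\|_4\lesssim b\lambda^{-3/2}+\|\eta\|_4$. As $\|\nabla c\|_4\lesssim\lambda^{-1/2}$, we obtain

$$
\lambda\|S\|\lesssim p\delta/\lambda+b+bD.
$$

Note that $b=o(\delta)$.

**STEP 2: Modulation parameters.** The function $M-\dot\gamma$ is a combination of the $Y_i$, whose coefficient vector has size comparable to $p/\lambda^2$. Differentiate the identities $\int\lambda^4\sigma^{-3}Y_i\zeta=0$. The matrix $\int\lambda^4\sigma^{-3}Y_iY_j$ is invertible and independent of $\lambda$, so

$$
p\lesssim\lambda\|B\|+\lambda\|S\|+p\lambda^{1/2}\|\nabla\zeta\|_4.
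$$

Absorbing the terms in $p$ gives the bounds on $p$ and $S$.

**STEP 3: Flux and damping terms.** The function $v=\sqrt\rho\,\sigma\eta$ satisfies $\|v\|_{H^1}\lesssim D$ and $\|v\|_2\lesssim\delta$. Therefore

$$
\|\sigma X\|\lesssim p\delta/\lambda+b^{1/8}\|v\|_4+b^{10}\lesssim b^{1/8}(D+\delta).
$$

Next, $\|\sigma Q^2\|\lesssim\lambda^{-1}$ and $\|\sigma\eta^2\|\lesssim\lambda^{-2}\|v\|_4^2\lesssim\delta D/b$. By (17), $\|\sigma h\|\lesssim b^{3/2}+b\delta D$. Lastly, $\|n\|_2^2\lesssim1/b$ gives $\int\rho|h|\lesssim b$. ∎

### 4.2 Mass, Scale and Center of the Bubble

For $|s|\le\frac14$, set $e^s(t)=\int n\psi_{\tau+s}-8\pi$.

**Proposition 11.** *Under (20), we have*

$$
e^s(t)=e^s(0)-2\pi\Big(b+\frac{64\mu}{3\chi^2b}\Big)\log\frac1\tau+O(|s|b)+o(b),\tag{23}
$$

$$
e^s(t)=2\pi bL+O(b+|s|\delta),\qquad\lambda^2=b\tau+O(bL^{-1/4}),\qquad|a|\lesssim\frac{\delta}{\sqrt{bL}}.\tag{24}
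$$

*Proof.* **STEP 1: Mass.** Write $\psi=\psi_{\tau+s}$. A direct computation gives

$$
\partial_t\psi+\Delta\psi+\nabla V\cdot\nabla\psi=-\frac{\lambda^2}{2(\tau+s)^2}\,\frac{r^2}{\sigma}\,e^{-r^2/4(\tau+s)}.
$$

Since $\int Qr^2/\sigma=4\pi$ and $\int\rho|\eta|=o(1)$, we find

$$
\frac{de^s}{dt}=-\frac{(2\pi+o(1))\lambda^2}{(\tau+s)^2}+\int h\psi+\int n\nabla\psi\cdot(\nabla\zeta+u-\dot a).
$$

In the last integral, $|\nabla\psi|\lesssim\rho\min(1,r^3)$, and $\int Q\nabla\psi=0$ by parity. This integral is thus $O(b^{1/8}\delta+\delta|\dot a|)$. Its time integral is $O(b^{1/8}\delta+\delta^2/\lambda)=o(b)$.

By (21), $\lambda^2n(\lambda\,\cdot)\to Q_1$ in $L^2$ as $b\to0$. So the region where $n\notin[1,b^{-2}]$ contributes $o(\lambda^{-2})$ to $\int n^2$. As $\int Q_1^2=64\pi/3$, (17) gives

$$
\int h\psi=-\frac{128\pi\mu}{3\chi^2\lambda^2}+o(b).
$$

Integrating in time proves (23). Moreover, $|\partial_s\psi|\lesssim\rho\min(1,r^4)$ implies $|e^s-e^0|\lesssim|s|\delta$. With (T1), this is the first claim in (24). Since $\int Q(1-\psi_\tau)\lesssim b$, we also get

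$$
\int\eta\psi_\tau=2\pi bL+O(b).\tag{25}
$$

**STEP 2: Scale.** Let $\phi=r^2e^{-r^2}$ and $I=\int n\phi$. We have $\int Q\phi=8\pi\lambda^2L+O(b)$ and $|\int\eta\phi|\lesssim\|\sigma\eta\|$. Hence $I=8\pi\lambda^2L+O(\delta)$. On the other hand,

$$
\dot I=\int\eta(\Delta\phi+\nabla V\cdot\nabla\phi)+\int Q\nabla\zeta\cdot\nabla\phi-\int X\cdot\nabla\phi+\int h\phi,
$$

and

$$
|\Delta\phi+\nabla V\cdot\nabla\phi+4\psi_\tau|\lesssim\rho\big(\lambda^2/\sigma+\min(1,r^2)\big).
$$

Thus $\dot I+4\int\eta\psi_\tau$ is bounded by a constant times

$$
\lambda^2\|\sigma^{-3/2}\|\|\sigma^{1/2}\eta\|+\|\sigma\eta\|+\lambda^2\|\sigma^{-3/4}\|\|\sigma^{-3/4}\nabla\zeta\|+\sqrt L\|\sigma X\|+b\lesssim D+\delta.
$$

By (25) and (20), $\lambda^2(t)=\lambda^2(0)-bt+O(\delta/L)$. The second claim follows from (T1).

**STEP 3: Center.** Test the equation for $\zeta$ against the odd field $G_0=xr^{-2}\mathbf 1_{\sqrt b<r<1}$. We have $\int G_0M=-(2\pi L+O(1))\dot a$ and $\|G_0\|_2\lesssim\sqrt L$. Therefore

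$$
\Big|2\pi L\dot a+\frac{d}{dt}\int G_0\zeta\Big|\lesssim\sqrt L\,\frac{D+\delta}{\lambda}.
$$

By (21) and (22), $|\int G_0\zeta|\lesssim\delta/\lambda$. Integrating in time gives the bound on $a$. ∎

### 4.3 The Energy Estimate

**Proposition 12.** *Under (20), we have*

$$
\tau^{-3/2}\mathcal E(t)+\kappa\int_0^tD^2\le(1+o(1))\delta^2.
$$

*Proof.* We write $\mathcal R$ for any term bounded by $o(1)(D^2+\delta^2)$. By (11), $b\int\rho|\eta\zeta|=\mathcal R$. Set

$$
\Phi=\rho(\sigma^2\eta-8b\tau\zeta),\qquad\Psi=-8b\tau\big(\operatorname{div}(\rho\nabla\zeta)+\rho\eta\big).
$$

When we differentiate $\mathcal E$, the derivative of $\sigma^2$ produces $4\lambda\dot\lambda\|\sigma^{1/2}\eta\|^2$. This is $O(pD\delta/\lambda)$, hence of the form $\mathcal R$. So

$$
\dot{\mathcal E}=2\int(\Phi\,\partial_t\eta+\Psi\,\partial_t\zeta)+\int\partial_t\rho\,\big(\sigma^2\eta^2+8b\tau|\nabla\zeta|^2\big)-8b\|\nabla\zeta\|^2+\mathcal R.\tag{26}
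$$

We insert (18) and examine the resulting terms.

**STEP 1: Error terms.** By (9) and (11),

$$
\Big\|\frac{\Phi}{\rho\sigma}\Big\|+\Big\|\frac{\nabla\Phi}{\rho\sigma}\Big\|+\frac1\lambda\Big\|\frac{\Psi}{\rho}\Big\|\lesssim D.
$$

Proposition 10 then shows that $\int\Phi(\operatorname{div}X+h)+\int\Psi S=\mathcal R$.

**STEP 2: Linear terms.** We use the identities

$$
\begin{aligned}
\sigma^2\operatorname{div}J&=\operatorname{div}(\sigma^2\nabla\eta)+8\lambda^2(\eta-\Delta\zeta-\nabla V\cdot\nabla\zeta),\\
\int\rho\nabla\zeta\cdot\nabla\Delta\zeta&=-\|\nabla^2\zeta\|^2+\tfrac12\int|\nabla\zeta|^2\Delta\rho.
\end{aligned}
$$

Each term of $\int\rho q$ is $O(D^2)$, and so is $\lambda^2\|\eta\|^2$. In these terms we may replace $b\tau$ by $\lambda^2$ at the cost of $\mathcal R$. Integration by parts gives

$$
\int(\Phi\operatorname{div}J+\Psi B)=-\int\rho q+\frac12\int\eta^2\operatorname{div}(\sigma^2\nabla\rho)+4b\tau\int|\nabla\zeta|^2\Delta\rho+8b\tau\int\zeta\nabla\rho\cdot J+\mathcal R.
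$$

The last integral term is at most $Cb\|\sigma^{-1}\zeta\|\|\sigma J\|=\mathcal R$.

The weight now provides a damping. With $w=\sqrt\rho\in\,]0,1]$, we compute

$$
\partial_t\rho=\frac\rho\tau(2w-2),\qquad\Delta\rho=\frac\rho\tau(2w-3w^2),\qquad\frac{4x}{\sigma}\cdot\nabla\rho=-\frac{2w\rho}{\tau}\Big(1-\frac{\lambda^2}{\sigma}\Big).
$$

Both $-2+2w-3w^2$ and $-3+4w-3w^2$ are at most $-5/3$. Hence

$$
\partial_t\rho+\sigma^{-2}\operatorname{div}(\sigma^2\nabla\rho)\le-\frac{5\rho}{3\tau}+\frac{4\lambda^2\rho}{\sigma},\qquad\partial_t\rho+\Delta\rho-\frac\rho\tau\le-\frac{5\rho}{3\tau}.
$$

The linear terms and the explicit terms of (26) therefore sum to at most

$$
-2\int\rho q-\frac{5}{3\tau}E+\mathcal R.\tag{27}
$$

**STEP 3: Modulation terms.** By (19) and one integration by parts,

$$
\int\big(-\Phi\Delta M+\Psi(M-\dot\gamma)\big)=8(\lambda^2-b\tau)\int\rho\eta M+8(b\tau\dot\gamma-2\lambda\dot\lambda)\int\rho\eta-8b\tau\int\zeta\nabla\rho\cdot\nabla M.
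$$

The first term is $\mathcal R$, since $\lambda^2\int\rho|\eta M|\lesssim pD$. In the third, the part containing $\dot\lambda$ is $O(bp\|\sigma^{-1}\zeta\|)=\mathcal R$.

For the remaining parts, we flatten the weight near the origin. Let $\bar\rho(r)=\rho(\max(r,1/L))$, and set

$$
m=\int\bar\rho\,\eta,\qquad G=\frac{4\nabla\bar\rho}{r^2},\qquad P=\int G\zeta.
$$

Then $|m-\int\rho\eta|\lesssim L^{-2}\int\rho|\eta|\lesssim L^{-3/2}D$. Also, $\nabla^2V\,\nabla\rho=4(r^2-\lambda^2)\sigma^{-2}\nabla\rho$ differs from $G$ by an odd field of size at most $C\rho r^{-1}(\mathbf 1_{r<1/L}+\lambda^2L^2)$. By (22), replacing it by $G$ costs $O(pD/L)$. The modulation terms thus equal $\mathcal O+\mathcal R$, where

$$
\mathcal O=8(b\tau\dot\gamma-2\lambda\dot\lambda)\,m-8b\tau\,\dot a\cdot P.
$$

**STEP 4: Integration by parts in time.** We have $|\bar\rho-\bar\rho(0)\psi_\tau|\lesssim\rho\min(1,r^2)$, so (25) gives $|m|\lesssim bL$. Next,

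$$
\dot m=\int\eta\,\partial_t\bar\rho-\int(J+X)\cdot\nabla\bar\rho+\int\nabla M\cdot\nabla\bar\rho+\int h\bar\rho.
$$

In the third integral, the part containing $\dot a$ vanishes by parity, and the rest is $O(p\log L)$. With the Cauchy-Schwarz inequality for the first two, we get $|\dot m|\lesssim\sqrt L(D+\delta)$.

The field $G$ is odd, with $|G|+|\partial_tG|\lesssim\rho r^{-1}\mathbf 1_{r>1/L}$. So $|P|\lesssim\delta/\lambda$ by (22), and

$$
|\dot P|=\Big|\int\zeta\,\partial_tG+\int G\,(B+S+\dot a\cdot\nabla V)\Big|\lesssim\log L\;\frac{D+\delta}{\lambda}.
$$

We integrate $\tau^{-3/2}\mathcal O$ by parts, using the primitives $b(\gamma-\gamma(0))$, $\lambda^2-\lambda^2(0)$ and $ba$. The first two are $O(b)$ by (20), and the third is controlled by (24). This gives

$$
\Big|\int_0^t\tau^{-3/2}\mathcal O\Big|\lesssim b\big(bL+\sqrt L\,\delta\big)+\frac{\log L}{\sqrt L}\,\delta^2=o(\delta^2).\tag{28}
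$$

**STEP 5: Conclusion.** As $\mathcal E=E+\mathcal R$, (27) and (11) give

$$
\dot{\mathcal E}+\frac{3}{2\tau}\mathcal E\le-2\Big(\int\rho q+\frac E{12}\Big)+2\mathcal O+\mathcal R\le-\kappa D^2+2\mathcal O+o(\delta^2).
$$

We multiply by $\tau^{-3/2}$, integrate, and use (T2) and (28). ∎

### 4.4 End of the Proof of Proposition 9

**STEP 1: Concentration bounds.** We write

$$
\partial_t(\gamma+\zeta)-\Delta\zeta+(u-\dot a)\cdot\nabla\zeta=F:=\eta+M+k-u\cdot\nabla V.
$$

By (21) and Proposition 10, $\|F\|_4\lesssim\lambda^{-3/2}(D+\delta)$. So $\int_0^t\|F\|_4^2\lesssim b^{1/2}L^{3/2}$.

Set $v=|\nabla\zeta|^2$ and test the gradient of the equation against $v\nabla\zeta$. The terms in $\dot\gamma$ and $\dot a$ vanish, and

$$
\frac14\frac{d}{dt}\|v\|_2^2+\int v|\nabla^2\zeta|^2+\frac12\|\nabla v\|_2^2\lesssim\int v|\nabla^2\zeta|\big(|F|+|u|v^{1/2}\big).
$$

Young's inequality and $\|v\|_4^2\lesssim\|v\|_2\|\nabla v\|_2$ give $\frac{d}{dt}\|v\|_2\lesssim\|F\|_4^2+\|u\|_4^4\|v\|_2$. Hence

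$$
\|\nabla\zeta\|_4\le(1+o(1))b^{1/8}.\tag{29}
$$

Let $\varphi$ be a fixed mollifier. The same equation gives

$$
\|\partial_t\,\varphi*(\gamma+\zeta)\|_\infty\lesssim\|F\|_4+(1+|\dot a|)b^{1/8},
$$

while $\|\zeta-\varphi*\zeta\|_\infty\lesssim b^{1/8}$ by Morrey's inequality. So $\gamma+\zeta$ varies by $O(b^{1/8})$ in $L^\infty$. In other words, in the moving frame,

$$
c(t,x)=c(0,x)+2\log\frac{\lambda(0)^2+r^2}{\lambda(t)^2+r^2}+O(b^{1/8}).\tag{30}
$$

**STEP 2: Velocity bound.** In the original variables, the energy and enstrophy estimates give $\frac{d}{dt}\|u\|_{H^1}\le|g|\|n\|_{H^1}$. In terms of the rescaled density, the total increase of $\|u\|_{H^1}$ is at most

$$
\frac{|g|}{\chi}\int_0^t\big(R\|n\|_2+\|\nabla n\|_2\big)\lesssim\frac1{\chi b}\lesssim1.
$$

The original velocity thus has $H^1$ norm at most $R^{-1/4}+C$. The rescaled one has $L^4$ norm $O(R^{1/4})$.

Every inequality in (20) has now been strictly improved. Under (20), $c$ is bounded and $n$ is bounded in $L^2$, so Proposition 6 excludes blowup. The parameters have limits at the end of the interval because $p$ is integrable, and Proposition 16 continues them. Therefore (20) holds on all of $[0,\frac12]$.

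Point (ii) follows from (21), (24), (29) and (30), with $\ell=R\lambda$ and $\xi=x_0+Ra$.

**STEP 3: New parameters.** At $t=\frac12$, set

$$
x_1=x_0+Ra,\qquad R_1=\theta R,\qquad\theta^2=\lambda^2/b=\tfrac12+O(L^{-1/4}).
$$

By (30), $\chi_1=\chi+2\log2+o(1)$. After rescaling by (12), the bubble has scale $\lambda_1=\sqrt b$. The new remainders are $\zeta(\theta\,\cdot)$ and $\theta^2\hat\eta(\theta\,\cdot)$, where

$$
\hat\eta=\frac{\chi_1}{\chi}\eta+\Big(\frac{\chi_1}{\chi}-1\Big)Q,\qquad\|\sigma(\hat\eta-\eta)\|\lesssim b\lambda=o(\delta).
$$

Condition (8) is preserved. We define $b_1$ by the equality in (T1). By (24) with $s=\theta^2-\frac12$,

$$
b_1\log(1/b_1)=bL+O(bL^{1/2}).
$$

So $b_1/b=1+O(L^{-1/2})$, which gives the inequality in (T1).

The new energy is

$$
\theta^{-2}\int\rho_{\theta^2}\big(\sigma^2\hat\eta^2-16b_1\theta^2\hat\eta\zeta+8b_1\theta^2|\nabla\zeta|^2\big)=2\mathcal E(\tfrac12)+o(\delta^2).
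$$

By Proposition 12, it is at most $(2^{-1/2}+o(1))\delta^2$. The norm in (29) is multiplied by $\theta^{1/2}$. This proves (T2).

By (30), $\|c\|_\infty$ increases by at most $2\log2+o(1)$, whereas $2\chi$ increases by twice as much. Also, $\chi+4\log(\lambda R)$ changes by $O(b^{1/8})$, whereas $\chi_1^{9/10}-\chi^{9/10}\gtrsim b^{1/10}$. Lastly, $R^{-1/4}+C<R_1^{-1/4}$. This proves (T3), and point (i).

For point (iii), we have $e_0=e^s(0)$ and

$$
e_1=\frac{\chi_1}{\chi}\big(8\pi+e^s(\tfrac12)\big)-8\pi=e^s(\tfrac12)+\frac{16\pi\log2}{\chi}+o(b).
$$

Together with (23) and (24), this is (15). ∎

## 5. Construction and Description of the Blowup

We now prove Theorem 1.

**STEP 1: The datum is trapped.** Take $R_0=\ell_0\sqrt N/2$. Up to a constant, $c_0(R_0\,\cdot)$ equals $V_{2/\sqrt N}$ plus a function whose gradient is $O_K(R_0^{1/2})$ in $L^4$. This is exponentially small in $N$.

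Proposition 16 gives a center $x_0$ and a scale $\lambda$ for which (8) holds. The quantities $|x_0|/R_0$, $|\lambda-2/\sqrt N|$ and $\|\nabla\zeta\|_4$ are exponentially small. Then $\chi_0=c_0(x_0)=N+O_K(1)$ and, up to an exponentially small error in $L^2$,

$$
\tilde n=(1+\epsilon)Q_\lambda,\qquad\epsilon=\frac{\log N+O_K(1)}{N}.
$$

The equality in (T1) thus defines $b_0=\frac4N(1+O_K(1/\log N))$, and $\mathcal E\lesssim\epsilon^2\lambda^2=o(\delta^2)$. The other conditions are immediate. So the datum is trapped, and $\chi_0b_0\to4$ as $N\to\infty$.

**STEP 2: Iteration.** Suppose that Proposition 9 has been applied $j_*$ times. This gives times $t_j$ and parameters $(x_j,R_j,b_j)$ for $j\le j_*$. We show that $3\le\chi_{j_*}b_{j_*}\le9$, so that it applies once more. Below, $o(1)$ at index $j$ tends to zero as $\chi_j\to\infty$, uniformly in $j_*$. The sequence $\chi_j$ is increasing.

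We use the same terminal time $T'=t_{j_*}+R_{j_*}^2$ in all the steps. Write $T'-t_j=(1+s_j)R_j^2$. Then

$$
s_{j_*}=0,\qquad1+s_j=\tfrac12+(1+s_{j+1})R_{j+1}^2/R_j^2,
$$

so $s_j=o(1)$ by (13). Define $e_j$ as in Proposition 9, and set $Z_j=\chi_je_j/(2\pi\log\chi_j)$. By (13) and (15),

$$
Z_j=\chi_jb_j+o(1),\qquad Z_{j+1}-Z_j=\frac{\log2}{\log\chi_j}\big(\Theta(Z_j)+o(1)\big).\tag{31}
$$

Since $\mu<3/4$, we have $\Theta(4)>0$. Fix $0<\epsilon_0<\frac12$ with $\Theta>0$ on $[4-\epsilon_0,4]$. We also have $\Theta\le-\frac14$ on $[\frac{33}4,\frac{17}2]$. For large $N$, the increments in (31) are small and point inward near both ends of $[4-\epsilon_0,\frac{17}2]$. Hence $Z_j$ stays in this interval, which proves the claim.

The iteration therefore never stops. The times $t_j$ increase to a limit at most $2R_0^2$, and $\chi_j\to\infty$. This limit is the lifespan $T$, and (i) follows.

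**STEP 3: Blowup rate.** We repeat the argument with $T'=T$, so that (31) holds for all $j$. On $[4-\epsilon_0,\frac{17}2]$, the function $\Theta$ is positive to the left of $Z_+=8/A$ and negative to its right. By (13),

$$
\chi_j\sim2j\log2\sim2|\log(T-t_j)|.
$$

So the steps $1/\log\chi_j$ tend to zero and have an infinite sum. It follows that $Z_j\to Z_+$.

Point (ii) of Proposition 9 now gives the asymptotics of $\|c\|_\infty$, the convergence of $\xi(t)$, and

$$
\ell(t)^2\sim\frac{4(T-t)}{A|\log(T-t)|},\qquad(T-t)\,n(t,\xi+\ell\,\cdot)\longrightarrow\frac A8Q_1\quad\text{in }L^2.\tag{32}
$$

Writing $\tau=T-t$, it also gives

$$
\|n\|_2\lesssim(\tau|\log\tau|)^{-1/2},\qquad\|u+\nabla c\|_4\lesssim(|\log\tau|/\tau)^{1/4}.\tag{33}
$$

For fixed $t$, consider $v(s,y)=\tau\,n(t+\ell^2(s-1),\xi+\ell y)$ on $0\le s\le1$. By (33), it satisfies the assumptions of Proposition 15 uniformly as $t\to T$. So $v(1)$ is bounded in $C^{1/4}$, and the convergence in (32) is uniform. This proves (ii).

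**STEP 4: Absence of a Dirac mass.** Let $\varphi$ be a cutoff adapted to a ball of small radius $r$. For $\tau\ge r^2$, (33) gives

$$
\int\varphi n\lesssim r\|n\|_2\lesssim|\log r|^{-1/2}.
$$

For $\tau\le r^2$, the equation and (2) give

$$
\frac{d}{dt}\int\varphi n\le C\|n\|_2\big(r^{-1}+r^{-1/2}\|u+\nabla c\|_4\big).
$$

By (33), the integral of the right-hand side over $0<\tau<r^2$ is $O(|\log r|^{-1/4})$. This proves (iii).

**STEP 5: Singularity of the fluid.** Suppose that $u$ is bounded in $C^\vartheta$ for some $0<\vartheta<1$. Take a divergence-free $\varphi\in C_c^\infty$ with $\varphi(0)=g$. Such a field has zero mean. Test the momentum equation against $\varphi((x-x_j)/R_j)$ on $[t_j,t_{j+1}]$.

All the terms containing $u$ are $O(R_j^{2+\vartheta})$. By (21) and (24), the gravity term equals $(4\pi|g|^2+o(1))R_j^2/\chi_j$. Since $\chi_j\lesssim|\log R_j|$, this is impossible for $g\ne0$.

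Finally, $\|u\|_2$ is bounded because $n\in L^1_T(L^2)$ by (33). A bounded vorticity would then give a bounded Hölder norm. This proves (iv). ∎

## Appendix A: Some Useful Results

### A.1 Local Theory and Parabolic Estimates

**Proposition 13.** *Assume (2). Every datum in $\mathcal X$ has a unique maximal solution in $C([0,T[;\mathcal X)$ with $n\in L^2_{\rm loc}(H^3)$ and $c\in L^2_{\rm loc}(H^4)$. If $T<\infty$, its $H^2\times H^3\times H^3$ norm is unbounded.*

*Proof.* Extend $f$ as an odd function. On bounded sets of $H^2\times H^3\times H^3$, the sources

$$
f(n)-\operatorname{div}(n(u+\nabla c))\qquad\text{and}\qquad nc-u\cdot\nabla c
$$

are bounded in $H^1\times H^2$. They are also Lipschitz there from $L^2\times H^1\times L^2$ to $H^{-1}\times L^2$.

We solve the two heat equations with these sources, and then the fluid equation with the resulting force in $L^1(H^3)$ (see [15]). For a short time depending only on the Sobolev norms of the data, this map preserves a ball of the stated class and contracts in $L^\infty(L^2\times H^1\times L^2)$.

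Each of $n$ and $c$ then solves a linear divergence-form parabolic equation with bounded coefficients. This preserves non-negativity and integrability. ∎

**Proposition 14 ([11, 17]).** *For $1<p<\infty$, we have*

$$
\Big\|\nabla^2\int_0^te^{(t-s)\Delta}F(s)\,ds\Big\|_{L^p(L^p)}\lesssim\|F\|_{L^p(L^p)}.
$$

*If $u$ is bounded and divergence-free, the propagator of $\partial_t+u\cdot\nabla-\Delta$ is a contraction of $L^\infty$. It maps $L^2$ to $L^\infty$ with norm at most $C(t-s)^{-1/2}$, where $C$ is independent of $u$.*

**Proposition 15.** *Let $v\ge0$ solve $\partial_tv-\Delta v+\operatorname{div}(vw)=h$ on $[0,1]$, with $h\le Kv$ and $\|v\|_{L^\infty(L^2)}+\|w\|_{L^\infty(L^4)}\le K$. Then $v\le C(K)$ for $t\ge\frac12$. If also $|h|\le K(v+v^2)$, then $\|v(1)\|_{C^{1/4}}\le C(K)$.*

*Proof.* In Duhamel's formula, an $L^{p_0}$ bound on $v$ controls the $L^{p_1}$ norm of the drift term through the kernel $(t-s)^{-3/4-1/p_0+1/p_1}$. The term $h$ is bounded above by $Kv$, which suffices because $v\ge0$. We apply this along the exponents $2,3,6,\infty$, shortening the interval each time. For the Hölder norm, the kernel is $(t-s)^{-7/8}$. ∎

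### A.2 Modulation

**Proposition 16.** *Suppose that $\epsilon=\lambda^{1/2}\|\nabla(c(a+\cdot)-V_\lambda)\|_4$ is small enough. There are locally unique $(\lambda',a',\gamma')$, with $|\lambda'-\lambda|+|a'-a|\lesssim\epsilon\lambda$, such that $c(a'+\cdot)-V_{\lambda'}-\gamma'$ satisfies (8) at scale $\lambda'$. Along a solution, they are $C^1$ in time.*

*Proof.* Scale to $\lambda=1$ and subtract a constant. By Morrey's inequality, the perturbation is $O(\epsilon r^{1/2})$. At $\epsilon=0$, the derivatives of the remainder with respect to the four parameters form a basis of the span of the $Y_i$. Their Gram matrix for the weight $\sigma^{-3}$ is invertible, so the implicit function theorem applies. Time regularity follows from $c\in C^1(H^1)$. ∎

### A.3 Proof of Proposition 7

We use the variable $y=x/\lambda$, with $\langle y\rangle^2=1+|y|^2$, and the unknowns $\lambda^2\eta$ and $\zeta$. In $\int\rho q$ and $D^2-E$, this amounts to setting $\lambda=1$. The weight $\rho$ is radial and non-increasing, satisfies $\rho\gtrsim\langle y\rangle^{-4}$, and tends to $1$ locally uniformly as $\lambda\to0$.

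**STEP 1: Hardy inequalities.** For $\alpha>2$, we have $\operatorname{div}(\rho y|y|^{-\alpha})\le-(\alpha-2)\rho|y|^{-\alpha}$. Integrating against $v^2$, after a cutoff near the origin, gives

$$
\int\rho\langle y\rangle^{-\alpha}v^2\lesssim\int\rho\langle y\rangle^{2-\alpha}|\nabla v|^2+\int_{|y|<2}v^2.\tag{34}
$$

Take $v=\zeta-\bar\zeta$, where $\bar\zeta$ is the mean of $\zeta$ on $|y|<2$. The Poincaré inequality removes the last term. By (8),

$$
|\bar\zeta|^2\lesssim\Big(\int\langle y\rangle^{-6}|v|\Big)^2\lesssim\int\rho\langle y\rangle^{-5}v^2.
$$

With $\alpha=3$ and $\alpha=5$, we obtain, in the variable $x$,

$$
\|\sigma^{-3/4}\zeta\|\lesssim\lambda^{-1/2}\|\nabla\zeta\|,\qquad\|\sigma^{-5/4}\zeta\|\lesssim\|\sigma^{-3/4}\nabla\zeta\|.\tag{35}
$$

These give the last claim of (11), since $\|\sigma^{-1}\zeta\|^2$ is bounded both by $\lambda^{-1}\|\sigma^{-3/4}\zeta\|^2$ and by $\|\sigma^{-3/4}\zeta\|\|\sigma^{-5/4}\zeta\|$.

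Similarly, $\operatorname{div}(\rho\sigma x)\ge2\rho\sigma-C\rho\sigma^2$ gives

$$
\|\sigma^{1/2}\eta\|\lesssim\|\sigma\nabla\eta\|+\|\sigma\eta\|.\tag{36}
$$

**STEP 2: Coercivity of the energy.** If it fails, there is a sequence with $\lambda\to0$, $b\tau/\lambda^2\to1$, $E=\lambda^2$ and $\limsup\mathcal E/\lambda^2\le0$. In the variable $y$, a subsequence converges weakly in $L^2_{\rm loc}\times H^1_{\rm loc}$ to some $(\eta,\zeta)$.

By (35), the tails of $\int\rho\eta\zeta$ and of the integrals (8) are uniformly small. So the limit satisfies (8) and $16\int\eta\zeta\ge1$. Lower semicontinuity gives

$$
\int Q\Big(\frac\eta Q-\zeta\Big)^2+\int\big(|\nabla\zeta|^2-Q\zeta^2\big)\le0.
$$

By stereographic projection, the second integral equals

$$
\int_{\mathbb S^2}(|\nabla\zeta|^2-2\zeta^2)=\sum_{i\ge0}(i^2+i-2)\|\zeta_i\|^2_{L^2(\mathbb S^2)},
$$

where $\zeta_i$ is the spherical harmonic component of degree $i$. The functions $Y_1,Y_2,Y_3$ are the coordinates on the sphere.

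Condition (8) says that $\zeta$ is orthogonal to each $(1+Y_1)Y_i$. It is thus orthogonal to $1-Y_1^2=\frac23(1-P_2(Y_1))$, where $P_2$ is the Legendre polynomial. Hence $\|\zeta_0\|^2_{L^2(\mathbb S^2)}\le\frac15\|\zeta_2\|^2_{L^2(\mathbb S^2)}$.

The sum above is therefore positive unless $\zeta$ is a combination of the $Y_i$. In that case $\zeta=0$ by (8), which is a contradiction.

**STEP 3: Coercivity of the dissipation.** If it fails, there is a sequence as above with $D=1$ and $\limsup(\int\rho q+E/12)\le0$. Take a weak limit in $H^1_{\rm loc}\times H^2_{\rm loc}$. It satisfies (8), by (35).

The bracketed terms in (10) converge locally by compactness. Their contribution from $|y|>r_0$ is $O(r_0^{-1/2})$. So the limit satisfies $\int q\le0$, with $\langle y\rangle\eta$, $\langle y\rangle^2\nabla\eta$, $\nabla^2\zeta$ and $\langle y\rangle^{-3/2}\nabla\zeta$ in $L^2$.

For such functions, $\int|\nabla^2\zeta|^2=\int|\Delta\zeta|^2$, and

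$$
\int\sigma^2|\nabla\eta-\eta\nabla V|^2=\int\big(\sigma^2|\nabla\eta|^2-8\eta^2\big).
$$

Expanding the squares shows that

$$
\int q=8\int Q\Big|\nabla\Big(\frac\eta Q-\zeta\Big)\Big|^2+8\int(\Delta\zeta+\eta)^2.
$$

Thus $w=\eta/Q$ differs from $\zeta$ by a constant and solves $\Delta w+Qw=0$. In the angular mode $i\ge0$, the solutions that are regular at the origin are the multiples of $|y|^i(i+Y_1)$. The condition $\nabla^2w\in L^2$ excludes $i\ge2$. So $\zeta$ is a combination of the $Y_i$, and (8) gives $\zeta=0$, then $\eta=0$.

The bracketed terms of (10) therefore tend to zero along the sequence. It follows that

$$
E+\|\sigma\nabla\eta\|^2+\lambda^2\|\nabla^2\zeta\|^2\longrightarrow0.
$$

By (36), and by (34) applied to $\nabla\zeta$ with $\alpha=3$, we get $D\to0$. This is a contradiction. ∎

## References

[1] J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984).

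[2] F. Buseghin, J. Dávila, M. del Pino, M. Musso, *Existence of finite time blow-up in Keller-Segel system*, arXiv:2312.01475.

[3] D. Cobb, *Critical well-posedness of a Euler-chemotaxis system in 2D*, arXiv:2611.14148.

[4] C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen, *Refined description and stability for singular solutions of the 2D Keller-Segel system*, Comm. Pure Appl. Math. 75 (2022).

[5] J. Dávila, M. del Pino, J. Dolbeault, M. Musso, J. Wei, *Existence and stability of infinite time blow-up in the Keller-Segel system*, Arch. Ration. Mech. Anal. 248 (2024).

[6] L. Du, Y. Wang, Y. Zhang, *On the optimal mass threshold for the two-dimensional Keller-Segel system coupled to the Navier-Stokes equations*, arXiv:2611.09160.

[7] M. Fuest, *Approaching optimality in blow-up results for Keller-Segel systems with logistic-type dampening*, NoDEA 28 (2021).

[8] M. A. Herrero, J. J. L. Velázquez, *A blow-up mechanism for a chemotaxis model*, Ann. Scuola Norm. Sup. Pisa 24 (1997).

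[9] Q. Hou, *Global solvability to a two-dimensional chemotaxis-Euler system with Robin boundary conditions on oxygen*, arXiv:2605.05740.

[10] Z. Hu, A. Kiselev, Y. Yao, *Suppression of chemotactic singularity by buoyancy*, Geom. Funct. Anal. (2025).

[11] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[12] H. A. Levine, B. D. Sleeman, *A system of reaction diffusion equations arising in the theory of reinforced random walks*, SIAM J. Appl. Math. 57 (1997).

[13] Z. Li, T. Zhou, *Finite-time blowup for Keller-Segel-Navier-Stokes system in three dimensions*, arXiv:2404.17228.

[14] J. Liu, Y. Wang, T. Zhou, *Finite time blowup for Keller-Segel equation with logistic damping in three dimensions*, arXiv:2504.12231.

[15] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

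[16] T. Nagai, T. Senba, T. Suzuki, *Chemotactic collapse in a parabolic system of mathematical biology*, Hiroshima Math. J. 30 (2000).

[17] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

[18] K. Osaki, T. Tsujikawa, A. Yagi, M. Mimura, *Exponential attractor for a chemotaxis-growth system of equations*, Nonlinear Anal. 51 (2002).

[19] H. G. Othmer, A. Stevens, *Aggregation, blowup, and collapse: the ABC's of taxis in reinforced random walks*, SIAM J. Appl. Math. 57 (1997).

[20] P. Raphaël, R. Schweyer, *On the stability of critical chemotactic aggregation*, Math. Ann. 359 (2014).

[21] R. Schweyer, *Stable blow-up dynamic for the parabolic-parabolic Patlak-Keller-Segel model*, arXiv:1403.4975.

[22] F. Shi, W. Wang, G. Yang, *Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension*, arXiv:2612.03707.

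[23] W. Wang, D. Wei, Z. Zhang, *Critical mass threshold for the 2D Patlak-Keller-Segel-Navier-Stokes system*, arXiv:2606.02070.

[24] M. Winkler, *Finite-time blow-up in low-dimensional Keller-Segel systems with logistic-type superlinear degradation*, Z. Angew. Math. Phys. 69 (2018).

[25] T. Xiang, *Sub-logistic source can prevent blow-up in the 2D minimal Keller-Segel chemotaxis system*, J. Math. Phys. 59 (2018).
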